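\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vphi}{\varphi}
\newcommand{\der}{\partial}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Stability of contact discontinuity]{A short proof of the stability of a subsonic contact discontinuity in an infinite duct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two uniform subsonic streams in a flat two-dimensional duct, separated by a straight contact discontinuity. M.~Bae proved that this solution of the steady Euler system persists under small $C^{1,\alpha}$ perturbations of the walls, including those which change the width of the duct at infinity. We give a short proof of this theorem with all of its estimates. In suitably scaled Lagrangian coordinates, the linearization at the background flow is a multiple of the Laplacian in each layer, and a reflection reduces its regularity at the interface to two Dirichlet problems for the Poisson equation. One application of the contraction principle then yields the solution, its H\"older and $L^2$ bounds, and its limits at both ends of the duct.
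\end{abstract}

\maketitle

\section{Introduction}

The velocity $\bm u=(u,v)$, pressure $p$ and density $\rho$ of a steady planar flow of ideal polytropic gas satisfy the \emph{Euler system}
\begin{equation}\label{euler}
\Div(\rho\bm u)=0,\qquad \Div(\rho\bm u\otimes\bm u+p\mathbb I)=0,\qquad \Div(\rho\bm uB)=0.
\end{equation}
For an adiabatic exponent $\gamma>1$, the \emph{Bernoulli invariant}, the \emph{entropy} and the \emph{sound speed} are
\[
B=\frac12|\bm u|^2+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\frac{p}{\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}{\rho}}.
\]
A state is \emph{subsonic} when its Mach number $M=|\bm u|/c$ is less than one.

A weak solution of \eqref{euler} may jump across a curve which no mass crosses. Such a curve, a \emph{contact discontinuity}, is a free boundary with an unknown flow on each side. It occurs, for example, in the Mach configuration studied by S.~Chen \cite{SC}. Bae \cite{Bae} proved that a straight contact discontinuity between two uniform subsonic streams in an infinite duct is stable under perturbation of the walls. Flows with vorticity were later constructed by Bae and Park \cite{BP} and, with large vorticity, by Chen, Huang, Wang and Xiang \cite{CHWX}. Chen, Xin and Zang \cite{CXZ} and Weng and Zhang \cite{WZ} located contact curves by the implicit function theorem, behind an airfoil and in a finite nozzle respectively. Recently Chen, Deng and You \cite{CDY} treated general upstream profiles in infinite nozzles with $C^{2,\alpha}$ walls.

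The arguments closest to ours are those of \cite{Bae} and \cite{CDY}. Both pass to Lagrangian coordinates and solve linear equations whose coefficients are discontinuous and depend on the iterate. The equations are solved on truncated strips, an interface estimate is imported (in \cite{Bae}, that of Li and Vogelius \cite{LV}), and bounds independent of the truncation are established. A fixed point is then found in a weaker topology, and the behavior at infinity needs its own argument.

In this paper, we prove the theorem of \cite{Bae} without these steps. We invert only one operator, the linearization at the background flow. After a Prandtl--Glauert scaling of each layer it is $\Div(\kappa D\,\cdot)$, where $\kappa$ takes two positive values, and the Lax--Milgram lemma inverts it on the whole strip. The odd parts of a solution and of its conjugate function vanish on the interface, and together they determine the gradient on both sides. Hence the only regularity theorem we need is the classical $C^{1,\alpha}$ estimate for the Dirichlet problem. The resulting estimate is local, so the inverse preserves decay at infinity. The far-field conditions can therefore be built into the Banach space in which we apply the contraction principle.

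Several ingredients are borrowed. The reduction to a scalar equation in Lagrangian coordinates is that of \cite{CCF,Bae}. The downstream state and the function $\vphi_0$ joining the two far fields come from \cite{Bae}. Piecewise $C^{1,\alpha}$ estimates are known in far greater generality than we need; see \cite{LV,Dong}. Reflection in a flat interface and conjugate functions are classical tools for transmission problems; see for instance \cite{CSS} and \cite{AKL}. Our contribution is to combine these tools into a short and complete proof.

Section \ref{Sec2} contains the statements and the reduction to a fixed strip. The problem in the strip is solved in Section \ref{Sec3}, and the main theorems are deduced in Section \ref{Sec4}.

\section{Problems and main theorems}\label{Sec2}

\subsection{Asymptotic states at far field}
Write $U=(u,v,p,\rho)$. A \emph{weak solution} satisfies \eqref{euler} in the sense of distributions. Suppose that $U$ is a $C^1$ solution on each side of a $C^1$ curve with unit normal $\bm n$, is continuous up to the curve from each side, and satisfies
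\begin{equation}\label{RH}
\bm u\cdot\bm n=0\ \text{ on both sides},\qquad [p]=0,
\end{equation}
where $[\,\cdot\,]$ is the jump. The normal fluxes in \eqref{euler} are then $0$, $p\bm n$ and $0$ on both sides, so $U$ is a weak solution.

The background flow $U_l$ consists of two subsonic states
\[
U_l^\pm=(u_l^\pm,0,p_l,\rho_l^\pm)\quad\text{in }\{0<\pm y<1\},\qquad u_l^\pm,\ p_l,\ \rho_l^\pm>0,\quad u_l^+\ne u_l^-.
\]
Denote their Mach numbers, entropies and Bernoulli invariants by $M_l^\pm$, $S_0^\pm$ and $B_0^\pm$. The perturbed duct is
\[
\tN=\{(x,y):h_-(x)<y<h_+(x)\},\qquad\text{with walls }\Gamma_{h_\pm}=\{y=h_\pm(x)\}.
\]
Fix $\alpha\in(0,1)$. We write $\|\cdot\|_{k,\alpha,\Omega}$ for the $C^{k,\alpha}(\overline\Omega)$ norm and $[\,\cdot\,]_{\alpha,\Omega}$ for the $\alpha$-H\"older seminorm. Let $\eta$ be smooth, with $\eta=0$ for $x\le-1$, $\eta=1$ for $x\ge1$, and $0\le\eta'\le10$. Given constants $\omega_\pm$, put $e_\pm=h_\pm\mp(1+\omega_\pm\eta)$. As in \cite{Bae}, we assume
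\begin{equation}\label{hyp}
\begin{gathered}
|\omega_\pm|\le\sigma,\qquad \|h_\pm\mp1\|_{1,\alpha,\R}\le\sigma,\qquad \|e_+\|_{H^1(\R)}+\|e_-\|_{H^1(\R)}\le\sigma,\\
\lim_{R\to\infty}\|e_\pm\|_{1,\alpha,\R\setminus[-R,R]}=0.
\end{gathered}
\end{equation}
Another choice of $\eta$ changes $e_\pm$ only on $[-1,1]$, and by $O(\sigma)$ in $H^1$. It changes the $L^2$ norms in Theorem \ref{thm2} below by $O(\sigma)$. So we fix $\eta$ once and for all. Constants $C$ depend only on $U_l,\gamma,\alpha$, and constants $C'$ only on $U_l,\gamma$.

Among states with prescribed $S$ and $B$, the pressure and density are functions of $|\bm u|$, and
\begin{equation}\label{diff}
dp=c^2d\rho=-\rho\,\bm u\cdot d\bm u.
\end{equation}

\begin{lemma}\label{lem-far}
There is $\omega_0>0$, depending only on $U_l,\gamma$, with the following property. If $|\omega_\pm|\le\sigma\le\omega_0$, there are unique subsonic states $U_r^\pm=(u_r^\pm,0,p_r,\rho_r^\pm)$ with $u_r^\pm>0$ and $(S,B)=(S_0^\pm,B_0^\pm)$, and a unique number $\omega_*$, such that
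\begin{equation}\label{mass}
\rho_r^\pm u_r^\pm(1+\omega_\pm\mp\omega_*)=\rho_l^\pm u_l^\pm .
\end{equation}
Moreover, $|U_r^\pm-U_l^\pm|+|\omega_*|\le C'\sigma$.
\end{lemma}

\begin{proof}
The states with $v=0$, $u>0$ and $(S,B)=(S_0^\pm,B_0^\pm)$ are parametrized by $p$. By \eqref{diff}, $M$ decreases in $p$, and $d(\rho u)/dp=-(1-M^2)/u$. So the subsonic ones fill an open interval containing $p_l$, on which $W_\pm(p):=\rho_l^\pm u_l^\pm/(\rho u)$ satisfies $W_\pm'>0$ and $W_\pm(p_l)=1$. The equations \eqref{mass} are equivalent to
\[
(W_++W_-)(p_r)=2+\omega_++\omega_-,\qquad \omega_*=1+\omega_+-W_+(p_r).
\]
The lemma follows by inverting the increasing function $W_++W_-$.
\end{proof}

\subsection{Problems and main theorems}
For a function $g_D$ with $h_-<g_D<h_+$, set $\Gamma_D=\{y=g_D(x)\}$ and $\tN^\pm=\tN\cap\{\pm(y-g_D(x))>0\}$.

\begin{problem}\label{prob}
Find $g_D\in C^1(\R)$ and $U$ such that:
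\begin{itemize}
\item[(i)] $U$ is a weak solution of \eqref{euler} in $\tN$, is $C^1$ in $\tN^\pm$, and is continuous up to the boundary of each of these layers;
\item[(ii)] \eqref{RH} holds on $\Gamma_D$, and $\bm u\cdot\bm n=0$ on $\Gamma_{h_\pm}$;
\item[(iii)] $U$ is subsonic, $u>0$ and $\rho>0$;
\item[(iv)] uniformly in $\tN^\pm$, $U\to U_l^\pm$ as $x\to-\infty$ and $U\to U_r^\pm$ as $x\to\infty$; also $g_D\to0$ as $x\to-\infty$.
\end{itemize}
\end{problem}

For $\Omega\subset\tN^\pm$, let $d_z$ be the distance from $z$ to $\Gamma_{h_\pm}\cup\Gamma_D$, and define
\[
\|f\|^{(-\alpha)}_{1,\alpha,\Omega}=\sup_\Omega|f|+\sup_{z\in\Omega}d_z^{1-\alpha}|Df(z)|
+\sup_{z\ne z'\in\Omega}\min(d_z,d_{z'})\frac{|Df(z)-Df(z')|}{|z-z'|^\alpha}.
\]
The next two theorems are Theorems 1 and 2 of \cite{Bae}.

\begin{theorem}\label{thm1}
There are $\sigma_0\in(0,\omega_0]$ and $C_0$, depending only on $U_l,\gamma,\alpha$, such that if \eqref{hyp} holds with $\sigma\le\sigma_0$, then Problem \ref{prob} has a solution $(U,g_D)$ whose tangential velocity jumps across $\Gamma_D$, and which satisfies:
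\begin{itemize}
\item[(i)] $\|g_D\|_{1,\alpha,\R}\le C_0\sigma$;
\item[(ii)] $\|g_D-\omega_*\eta\|_{1,\alpha,\R\setminus[-R,R]}\to0$ as $R\to\infty$;
\item[(iii)] $\|U-U_l^+\|^{(-\alpha)}_{1,\alpha,\tN^+}+\|U-U_l^-\|^{(-\alpha)}_{1,\alpha,\tN^-}\le C_0\sigma$;
\item[(iv)] $\|U-U_l^\pm\|^{(-\alpha)}_{1,\alpha,\tN^\pm\cap\{x<-R\}}+\|U-U_r^\pm\|^{(-\alpha)}_{1,\alpha,\tN^\pm\cap\{x>R\}}\to0$ as $R\to\infty$;
\item[(v)] $\rho\ge\frac12\rho_l^\pm$ and $u\ge\frac12u_l^\pm$ in $\tN^\pm$.
\end{itemize}
It is the only solution of Problem \ref{prob} with $|U-U_l^\pm|\le\delta_0$ in $\tN^\pm$, where $\delta_0\ge C_0\sigma_0$ depends only on $U_l,\gamma$.
\end{theorem}

In \cite{Bae}, uniqueness is asserted among solutions satisfying the estimates of the theorem. By (iii), such a solution is continuous up to the boundary of each layer and lies within $\delta_0$ of $U_l^\pm$. By (ii), it has $g_D(-\infty)=0$. So it belongs to the uniqueness class above.

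\begin{theorem}\label{thm2}
Let $U_0=(1-\eta)U_l^\pm+\eta U_r^\pm$ in $\tN^\pm$. There is $C_1$, depending only on $U_l,\gamma$, such that the solution in Theorem \ref{thm1} satisfies
\[
\|U-U_0\|_{L^2(\tN)}+\|g_D-\omega_*\eta\|_{L^2(\R)}\le C_1\sigma.
\]
\end{theorem}

We shall describe a flow by the height $y=\vphi(x,Y)$ of its streamlines. The streamline which comes from height $y_0$ at $x=-\infty$ is given the label $Y=\beta_\pm y_0$ for $\pm y_0\ge0$, where
\[
\beta_\pm=\sqrt{1-(M_l^\pm)^2}.
\]
Accordingly, set
\[
\begin{gathered}
\N=\R\times(-\beta_-,\beta_+),\quad \N^\pm=\N\cap\{\pm Y>0\},\quad \Gamma^\pm=\{Y=\pm\beta_\pm\},\quad\Gamma^0=\{Y=0\},\\
m_\pm=\rho_l^\pm u_l^\pm/\beta_\pm,\qquad \kappa_\pm=\rho_l^\pm(u_l^\pm)^2/\beta_\pm.
\end{gathered}
\]
When the sign is omitted from a symbol such as $\beta,m,\kappa$, it is that of the layer under consideration.

\begin{lemma}\label{lem-alg}
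There are closed discs $Q^\pm$ centered at $(0,1/\beta_\pm)$, smooth maps $V^\pm:Q^\pm\to\R^4$, and $\delta_0\in(0,\min\{u_l^\pm,\rho_l^\pm\})$, all depending only on $U_l,\gamma$, with the following properties.
\begin{itemize}
\item[(a)] The state $(u,v,p,\rho)=V^\pm(q)$ has $(S,B)=(S_0^\pm,B_0^\pm)$, and
\begin{equation}\label{q}
q=\Bigl(\frac vu,\frac{m}{\rho u}\Bigr).
\end{equation}
Every state within $\delta_0$ of $U_l^\pm$ with these values of $S,B$ lies in $V^\pm(Q^\pm)$.
\item[(b)] The states in $V^\pm(Q^\pm)$ are subsonic, with $\rho\ge\frac12\rho_l^\pm$, $u\ge\frac12u_l^\pm$ and $|u-u_l^\pm|<\frac12|u_l^+-u_l^-|$.
\item[(c)] The map $A^\pm(q):=(mv,p)$ satisfies $DA^\pm(0,1/\beta_\pm)=\kappa_\pm\mathbb I$, and $|DA^\pm-\kappa_\pm\mathbb I|\le\kappa_\pm/2$ on $Q^\pm$ in the operator norm.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $(S,B)=(S_0^\pm,B_0^\pm)$ and regard \eqref{q} as a function of $(u,v)$. At $(u_l^\pm,0)$, \eqref{diff} gives $d(\rho u)=\rho\beta^2du$, and hence
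\[
dq_1=\frac{dv}{u},\qquad dq_2=-\frac\beta u\,du,\qquad d(mv)=\kappa\,dq_1,\qquad dp=-\rho u\,du=\kappa\,dq_2 .
\]
Apply the inverse function theorem, and take first $Q^\pm$ and then $\delta_0$ small.
\end{proof}

Call $\vphi\in C^0(\overline\N)$ \emph{admissible} if it is $C^1$ on each closed layer $\overline{\N^\pm}$, with $D\vphi\in Q^\pm$ there. We consider the problem
\begin{equation}\label{bvp}
\Div A(D\vphi)=0\ \text{ weakly in }\N,\qquad \vphi=h_\pm\ \text{ on }\Gamma^\pm .
\end{equation}
For an admissible solution, $D\vphi$ is bounded and $\vphi_Y$ has a positive lower bound. So $\Phi(x,Y)=(x,\vphi(x,Y))$ is a bi-Lipschitz map of $\N$ onto $\tN$, and we can define
\begin{equation}\label{flow}
g_D=\vphi(\cdot,0),\qquad U=V(D\vphi)\circ\Phi^{-1}.
\end{equation}

\begin{lemma}\label{lem-red}
{\rm(a)} If $\vphi$ is an admissible solution of \eqref{bvp} and is $C^2$ in $\N^\pm$, then \eqref{flow} satisfies {\rm(i)--(iii)} of Problem \ref{prob}, and the tangential velocity jumps across $\Gamma_D$.

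{\rm(b)} Every solution of Problem \ref{prob} with $|U-U_l^\pm|\le\delta_0$ in $\tN^\pm$ has the form \eqref{flow} for an admissible solution $\vphi$ of \eqref{bvp}.
\end{lemma}

\begin{proof}
Suppose that $U$ is given by \eqref{flow} and is $C^1$ in each layer. By \eqref{q}, the chain rule gives $(\bm u\cdot Df)\circ\Phi=u\,\der_x(f\circ\Phi)$ and $f_y\circ\Phi=\frac{\rho u}{m}\der_Y(f\circ\Phi)$. Therefore
\begin{equation}\label{mom}
(\rho\,\bm u\cdot Dv+p_y)\circ\Phi=\frac{\rho u}{m}\Div A(D\vphi)\quad\text{in }\N^\pm.
\end{equation}
Since $A_2=p$, the weak equation in \eqref{bvp} is thus equivalent to
\begin{equation}\label{vert}
\rho\,\bm u\cdot Dv+p_y=0\ \text{ in }\tN^\pm,\qquad [p]=0\ \text{ on }\Gamma_D.
\end{equation}

(a) The second component $Y(x,y)$ of $\Phi^{-1}$ is $C^2$ in each layer and satisfies
\begin{equation}\label{stream}
m\,DY=(-\rho v,\rho u).
\end{equation}
Hence $\Div(\rho\bm u)=0$ there, and $\Div(\rho\bm uB)=0$ because $B$ is constant. By \eqref{diff}, the vector $\rho(\bm u\cdot D)\bm u+Dp$ is orthogonal to $\bm u$. Its second component vanishes by \eqref{vert}, and $u>0$, so the first vanishes too. Thus \eqref{euler} holds in each layer. The curves $\Gamma_D$ and $\Gamma_{h_\pm}$ have slope $\vphi_x=v/u$. This gives (ii), and then (i). The remaining claims follow from Lemma \ref{lem-alg}(b).

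(b) Each layer $\tN^\pm$ is simply connected, so \eqref{stream} defines a function $Y$ there, which is $C^1$ up to the boundary. By (ii) of Problem \ref{prob}, $Y$ is constant on each boundary curve. Normalize $Y=0$ on $\Gamma_D$. Its value on $\Gamma_{h_\pm}$ is $m^{-1}\int_{g_D(x)}^{h_\pm(x)}\rho u\,dy$, and letting $x\to-\infty$ shows that this equals $\pm\beta_\pm$. Since $Y_y$ has a positive lower bound, we can solve for $y=\vphi(x,Y)$. The function $\vphi$ is continuous on $\overline\N$ and $C^1$ on $\overline{\N^\pm}$, it equals $h_\pm$ on $\Gamma^\pm$ and $g_D$ on $\Gamma^0$, and $D\vphi=(v/u,m/(\rho u))\circ\Phi$.

In a $C^1$ solution of \eqref{euler}, $S$ and $B$ are constant along streamlines. The streamlines are the curves $x\mapsto\Phi(x,Y)$, so letting $x\to-\infty$ gives $(S,B)=(S_0^\pm,B_0^\pm)$ in $\tN^\pm$. By Lemma \ref{lem-alg}(a), $\vphi$ is admissible and \eqref{flow} holds. Finally \eqref{vert} holds, so $\vphi$ solves \eqref{bvp}.
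\end{proof}

The two asymptotic states, and a function joining them, are represented in $\N^\pm$ by
\[
\vphi_l=\frac{Y}{\beta_\pm},\qquad \vphi_r=\omega_*+(1+\omega_\pm\mp\omega_*)\frac{Y}{\beta_\pm},\qquad \vphi_0=(1-\eta)\vphi_l+\eta\vphi_r .
\]
For small $\sigma$, Lemmas \ref{lem-far} and \ref{lem-alg}(a) give
\begin{equation}\label{phi0}
V(D\vphi_l)=U_l^\pm,\qquad V(D\vphi_r)=U_r^\pm,\qquad |D\vphi_0-D\vphi_l|\le C'\sigma\quad\text{in }\N^\pm.
\end{equation}
Also $h_\pm-\vphi_0=e_\pm$ on $\Gamma^\pm$. For $F$ defined in $\N^+\cup\N^-$ and an open set $I\subset\R$, write
\[
|F|_{\alpha,I}=\|F\|_{0,\alpha,\N^+\cap\{x\in I\}}+\|F\|_{0,\alpha,\N^-\cap\{x\in I\}},\qquad |F|_\alpha=|F|_{\alpha,\R}.
\]

\begin{theorem}\label{thm3}
There is $\sigma_1\in(0,\omega_0]$, depending only on $U_l,\gamma,\alpha$, such that if \eqref{hyp} holds with $\sigma\le\sigma_1$, then \eqref{bvp} has exactly one admissible solution $\vphi$. It satisfies:
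\begin{itemize}
\item[(i)] $|D(\vphi-\vphi_l)|_\alpha+|D(\vphi-\vphi_0)|_\alpha\le C\sigma$;
\item[(ii)] $|D(\vphi-\vphi_0)|_{\alpha,\R\setminus[-R,R]}\to0$ as $R\to\infty$;
\item[(iii)] $\|D(\vphi-\vphi_0)\|_{L^2(\N)}\le C'\sigma$;
\item[(iv)] $\vphi\in C^{2,\alpha}_{loc}(\N^\pm)$, and for $z\in\N^\pm$ and $d=d(z):=\operatorname{dist}(z,\der\N^\pm)$,
\[
d^{1-\alpha}\sup_{B_{d/4}(z)}|D^2\vphi|+d\,[D^2\vphi]_{\alpha,B_{d/4}(z)}\le C[D\vphi]_{\alpha,B_d(z)}.
\]
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{thm3}}\label{Sec3}

\subsection{Linearized boundary value problem}
Let $\F$ be the Banach space of vector fields $F$ on $\N$ such that
\[
\|F\|_\F:=\|F\|_{L^2(\N)}+|F|_\alpha<\infty\qquad\text{and}\qquad\lim_{R\to\infty}|F|_{\alpha,\R\setminus[-R,R]}=0.
\]
A matrix field $a$ with $|a|_\alpha<\infty$ maps $\F$ to itself, with $\|aF\|_\F\le C|a|_\alpha\|F\|_\F$. Set
\[
\X=\{\psi\in H^1_0(\N):D\psi\in\F\},\qquad\|\psi\|_\X=\|D\psi\|_\F .
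\]
By the Poincar\'e inequality in the strip, $\X$ is a Banach space. Its elements are continuous on $\overline\N$ and $C^{1,\alpha}$ on $\overline{\N^\pm}$.

\begin{proposition}\label{prop}
For each $F\in\F$ there is a unique $\psi=LF\in H^1_0(\N)$ such that
\begin{equation}\label{lin}
\int_\N\kappa D\psi\cdot D\zeta=\int_\N F\cdot D\zeta\qquad\text{for all }\zeta\in H^1_0(\N).
\end{equation}
It belongs to $\X$, and $\|LF\|_\X\le K\|F\|_\F$ with $K$ depending only on $U_l,\gamma,\alpha$.
\end{proposition}

We use the following classical estimate. It is \cite[Corollary 8.36]{GT} combined with the local boundedness of weak solutions \cite[Theorems 8.17 and 8.25]{GT}.

\begin{lemma}\label{lem-S}
Let $\Omega_r$ be a disc or a half-disc of radius $r$, and $\Omega_{r/2}$ the concentric one of radius $r/2$. Let $w\in H^1(\Omega_r)$ solve $\Div(aDw)=\Div G$ weakly, where $a,G\in C^{0,\alpha}(\overline{\Omega_r})$ and $a\xi\cdot\xi\ge\lambda|\xi|^2$ with $\lambda>0$. For a half-disc, assume that $w=0$ on the diameter. Then $w\in C^{1,\alpha}(\overline{\Omega_{r/2}})$ and
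\[
\|Dw\|_{0,\alpha,\Omega_{r/2}}\le C_S\bigl(\|w\|_{L^2(\Omega_r)}+\|G\|_{0,\alpha,\Omega_r}\bigr),
\]
where $C_S$ depends only on $r,\alpha,\lambda$ and a bound for $\|a\|_{0,\alpha,\Omega_r}$.
\end{lemma}

By the Poincar\'e inequality, after subtracting the mean of $w$ in the case of a disc, one may replace $\|w\|_{L^2}$ by $\|Dw\|_{L^2}$ in this estimate.

\subsection{Proof of Proposition \ref{prop}}
The Lax--Milgram lemma gives the unique solution $\psi$ of \eqref{lin}, with $\|D\psi\|_{L^2}\le C'\|F\|_{L^2}$. It suffices to show that, for every $x_0\in\R$,
\begin{equation}\label{loc}
|D\psi|_{\alpha,(x_0-1,x_0+1)}\le C\bigl(\|D\psi\|_{L^2(\N\cap\{|x-x_0|<2\})}+|F|_{\alpha,(x_0-2,x_0+2)}\bigr).
\end{equation}
Indeed, the right side is at most $C\|F\|_\F$ and tends to zero as $|x_0|\to\infty$. H\"older quotients of points at distance at least $1$ are controlled by the supremum, so \eqref{loc} gives $D\psi\in\F$ and the required bound.

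Let $r=\frac12\min(\beta_+,\beta_-)$. In each layer, $\Delta\psi=\Div(F/\kappa)$. So Lemma \ref{lem-S} applies directly to discs of radius $r/4$ contained in a layer, and to half-discs of radius $r$ centered on $\Gamma^\pm$.

Now let $\Omega$ be a disc of radius $r$ centered on $\Gamma^0$, and let $\Omega^+$ be its upper half. Write $(\xi_1,\xi_2)^\perp=(-\xi_2,\xi_1)$. The field $\kappa D\psi-F$ is in $L^2$ and divergence free in all of $\Omega$. Hence there is a conjugate function $\theta\in H^1(\Omega)$ with
\[
D\theta=(\kappa D\psi-F)^\perp .
\]
For $(x,Y)\in\Omega^+$, define
\[
\begin{gathered}
\psi^\pm(x,Y)=\psi(x,\pm Y),\qquad F^\pm(x,Y)=(F_1,\pm F_2)(x,\pm Y),\\
\psi^o=\psi^+-\psi^-,\qquad \theta^o(x,Y)=\theta(x,Y)-\theta(x,-Y).
\end{gathered}
\]
Then $\kappa_\pm\Delta\psi^\pm=\Div F^\pm$ in $\Omega^+$, and differentiation gives
\begin{equation}\label{odd}
D\psi^o=D\psi^+-D\psi^-,\qquad D\theta^o=(\kappa_+D\psi^++\kappa_-D\psi^--F^+-F^-)^\perp .
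\end{equation}
Since $\Div(Df)^\perp=0$ for any $f$, we obtain
\[
\Delta\psi^o=\Div\Bigl(\frac{F^+}{\kappa_+}-\frac{F^-}{\kappa_-}\Bigr),\qquad \Delta\theta^o=-\Div(F^++F^-)^\perp\qquad\text{in }\Omega^+.
\]
Both $\psi^o$ and $\theta^o$ vanish on the diameter, because $\psi,\theta\in H^1(\Omega)$. Lemma \ref{lem-S} therefore bounds the $C^{0,\alpha}$ norms of $D\psi^o$ and $D\theta^o$ on the half-disc of radius $r/2$ by
\[
C\bigl(\|D\psi\|_{L^2(\Omega)}+\|F^+\|_{0,\alpha,\Omega^+}+\|F^-\|_{0,\alpha,\Omega^+}\bigr).
\]
As $\kappa_++\kappa_-\ne0$, the linear system \eqref{odd} can be solved for $D\psi^+$ and $D\psi^-$. Hence these obey the same bound.

Any two points of one layer at distance less than $r/8$ lie in one of the discs or half-discs on which $D\psi$ has now been estimated. This proves \eqref{loc}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm3}}
If the fields $q,q'$ take values in $Q^\pm$ on $\N^\pm$, then
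\[
A(q)-A(q')=a[q,q'](q-q'),\qquad a[q,q']:=\int_0^1DA\bigl(q'+t(q-q')\bigr)\,dt .
\]
By Lemma \ref{lem-alg}(c) and the boundedness of $D^2A$, the matrix $a=a[q,q']$ satisfies
\begin{gather}
a\xi\cdot\xi\ge\tfrac12\kappa|\xi|^2,\qquad|a|\le2\kappa,\label{ell}\\
|a-\kappa\mathbb I|_\alpha\le C\bigl(|q-D\vphi_l|_\alpha+|q'-D\vphi_l|_\alpha\bigr).\label{small}
\end{gather}

\emph{(Step 1) An approximate solution.} Let $b(x,Y)$ be affine in $Y$ with $b=e_\pm$ on $\Gamma^\pm$, so that $\vphi_0+b=h_\pm$ on $\Gamma^\pm$. Put
\[
q_0=D(\vphi_0+b),\qquad p_0(x)=(1-\eta)p_l+\eta p_r,\qquad E=A(q_0)-(0,p_0).
\]
By \eqref{hyp} and Lemma \ref{lem-far}, $Db\in\F$ and $\|Db\|_\F+|q_0-D\vphi_l|_\alpha\le C\sigma$. In particular, $q_0$ takes values in $Q^\pm$ for small $\sigma$. Write
\[
E=a[q_0,D\vphi_0]\,Db+\bigl(A(D\vphi_0)-(0,p_0)\bigr).
\]
By \eqref{phi0}, the last bracket vanishes for $|x|\ge1$. It is the difference of two fields which are within $C\sigma$ of $(0,p_l)$ in the norm $|\cdot|_\alpha$, and within $C'\sigma$ of it pointwise. Hence $E\in\F$ and
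\begin{equation}\label{E}
\|E\|_\F\le C\sigma,\qquad \|E\|_{L^2(\N)}+\|Db\|_{L^2(\N)}\le C'\sigma .
\end{equation}

\emph{(Step 2) The contraction.} On the closed ball $\|\psi\|_\X\le2K\|E\|_\F$, define
\[
\mathcal I\psi=L\bigl(\kappa D\psi-A(q_0+D\psi)+(0,p_0)\bigr).
\]
On this ball $|q_0+D\psi-D\vphi_l|_\alpha\le C\sigma$, so $A(q_0+D\psi)$ is defined for small $\sigma$. The argument of $L$ equals $(\kappa\mathbb I-a[q_0+D\psi,q_0])D\psi-E$, which is in $\F$. For $\psi,\psi'$ in the ball,
\[
\mathcal I\psi-\mathcal I\psi'=L\bigl((\kappa\mathbb I-a[q_0+D\psi,q_0+D\psi'])\,D(\psi-\psi')\bigr).
\]
By \eqref{small} and Proposition \ref{prop}, $\|\mathcal I\psi-\mathcal I\psi'\|_\X\le C\sigma\|\psi-\psi'\|_\X$. Choose $\sigma_1$ so that $C\sigma_1\le\frac12$ here. Since $\|\mathcal I0\|_\X\le K\|E\|_\F$, the map $\mathcal I$ is a contraction of the ball into itself.

Let $\psi$ be its fixed point and set $\vphi=\vphi_0+b+\psi$. Then $\vphi$ is admissible and equals $h_\pm$ on $\Gamma^\pm$. By \eqref{lin},
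\begin{equation}\label{fix}
\int_\N\bigl(A(D\vphi)-(0,p_0)\bigr)\cdot D\zeta=0\qquad\text{for all }\zeta\in H^1_0(\N).
\end{equation}
The field $(0,p_0(x))$ is divergence free, so $\vphi$ solves \eqref{bvp}. Statements (i) and (ii) hold because $D(\vphi-\vphi_0)=Db+D\psi$ lies in $\F$ and has norm at most $C\sigma$. Taking $\zeta=\psi$ in \eqref{fix} gives $\int_\N(a[D\vphi,q_0]D\psi+E)\cdot D\psi=0$. Together with \eqref{ell} and \eqref{E}, this proves (iii).

\emph{(Step 3) Uniqueness.} Let $\vphi'$ be another admissible solution. Then $w=\vphi-\vphi'$ is Lipschitz and vanishes on $\der\N$, so it is bounded. It solves $\Div(a[D\vphi,D\vphi']Dw)=0$. Test with $\chi^2w$, where $\chi(x)=\max(1-|x|/R,0)$. By \eqref{ell} and the Cauchy--Schwarz inequality,
\[
\int_\N\chi^2|Dw|^2\le C'\int_\N|\chi'|^2w^2\le\frac{C'}{R}\sup_\N w^2 .
\]
Letting $R\to\infty$ gives $Dw=0$, and hence $w=0$.

\emph{(Step 4) Interior estimate.} Let $z,d$ be as in (iv), let $\nu$ be a coordinate unit vector, and let $0<\tau<d/2$. In $B_{d/2}(z)$, the function
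\[
w=\frac{\vphi(\cdot+\tau\nu)-\vphi}{\tau}-\der_\nu\vphi(z)
\]
satisfies $|w|\le d^\alpha[D\vphi]_{\alpha,B_d(z)}$. It solves $\Div(aDw)=0$ with $a=a[D\vphi(\cdot+\tau\nu),D\vphi]$, since $A$ does not depend on position within a layer. This matrix satisfies \eqref{ell} and has $C^{0,\alpha}$ norm at most $C$ by (i). Rescale $B_{d/2}(z)$ to the unit disc, noting that $d<1$. Lemma \ref{lem-S} gives
\[
d\sup_{B_{d/4}(z)}|Dw|+d^{1+\alpha}[Dw]_{\alpha,B_{d/4}(z)}\le Cd^\alpha[D\vphi]_{\alpha,B_d(z)}.
\]
Letting $\tau\to0$ and using the Arzel\`a--Ascoli theorem, we obtain (iv). \hfill$\Box$

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{Sec4}

\subsection{Proof of Theorem \ref{thm1}}
Let $\vphi$ be given by Theorem \ref{thm3}, and define $(U,g_D)$ by \eqref{flow}. Lemma \ref{lem-red}(a) gives (i)--(iii) of Problem \ref{prob} and the jump of the tangential velocity. Lemma \ref{lem-alg}(b) gives Theorem \ref{thm1}(v). Since $\vphi_0(\cdot,0)=\omega_*\eta$, we have
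\begin{equation}\label{gD}
g_D-\omega_*\eta=e_+-\int_0^{\beta_+}\der_Y(\vphi-\vphi_0)\,dY,\qquad (g_D-\omega_*\eta)'=\der_x(\vphi-\vphi_0)(\cdot,0).
\end{equation}
So Theorem \ref{thm1}(i),(ii) follow from \eqref{hyp} and Theorem \ref{thm3}(i),(ii).

Let $I\subset\R$ be an open interval, let $I'$ be its $1$-neighborhood, and let $j\in\{l,r\}$. We claim that
\begin{equation}\label{transfer}
\|U-U_j^\pm\|^{(-\alpha)}_{1,\alpha,\tN^\pm\cap\{x\in I\}}\le C\mu,\qquad\text{where }\mu:=|D(\vphi-\vphi_j)|_{\alpha,I'} .
\end{equation}
The bound for the supremum follows from \eqref{flow} and \eqref{phi0}. For the derivatives, consider
\[
Z:=(DU)\circ\Phi=DV(D\vphi)\,D^2\vphi\,(D\Phi)^{-1}.
\]
This is linear in $D^2\vphi$. Its coefficients are smooth functions of $D\vphi$, and so have $C^{0,\alpha}$ norm at most $C$ in each layer. Since $D\vphi_j$ is constant in each layer, Theorem \ref{thm3}(iv) gives, for $z\in\N^\pm\cap\{x\in I\}$,
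\[
d(z)^{1-\alpha}|Z(z)|+d(z)[Z]_{\alpha,B_{d(z)/4}(z)}\le C\mu .
\]
If $z'$ is another such point, with $d(z')\ge d(z)$ and $|z-z'|\ge d(z)/4$, then
\[
d(z)\frac{|Z(z)-Z(z')|}{|z-z'|^\alpha}\le4\bigl(d(z)^{1-\alpha}|Z(z)|+d(z')^{1-\alpha}|Z(z')|\bigr)\le C\mu .
\]
The map $\Phi:\N^\pm\to\tN^\pm$ preserves $x$ and is bi-Lipschitz with constant $C'$. It therefore changes distances between points, and distances to the boundary, by bounded factors. This proves \eqref{transfer}.

Taking $I=\R$ and $j=l$ in \eqref{transfer} gives Theorem \ref{thm1}(iii). Next take $I=(-\infty,-R)$ with $j=l$, and $I=(R,\infty)$ with $j=r$. For $R\ge2$ we have $\vphi_j=\vphi_0$ when $x\in I'$, so Theorem \ref{thm3}(ii) gives Theorem \ref{thm1}(iv). In particular, (iv) of Problem \ref{prob} holds.

Finally, choose $\sigma_0\le\sigma_1$ with $C_0\sigma_0\le\delta_0$. By Lemma \ref{lem-red}(b), any solution of Problem \ref{prob} with $|U-U_l^\pm|\le\delta_0$ comes from an admissible solution of \eqref{bvp}. By Theorem \ref{thm3}, that solution is $\vphi$. \hfill$\Box$

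\subsection{Proof of Theorem \ref{thm2}}
The bound for $g_D-\omega_*\eta$ follows from \eqref{gD}, \eqref{hyp} and Theorem \ref{thm3}(iii). Next, write
\[
(U-U_0)\circ\Phi=\bigl(V(D\vphi)-V(D\vphi_0)\bigr)+\bigl(V(D\vphi_0)-U_0\circ\Phi\bigr).
\]
The first bracket is at most $C'|D(\vphi-\vphi_0)|$ pointwise. By \eqref{phi0} and Lemma \ref{lem-far}, the second vanishes for $|x|\ge1$ and is at most $C'\sigma$ elsewhere. The Jacobian $\vphi_Y$ of $\Phi$ is at most $C'$, so Theorem \ref{thm3}(iii) gives $\|U-U_0\|_{L^2(\tN)}\le C'\sigma$. \hfill$\Box$

\end{document}
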